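\documentclass[10pt, a4paper, leqno]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[top=4cm,bottom=4cm,right=3cm,left=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\st}{\;:\;}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\allowdisplaybreaks

\title[A short proof of the existence of groundstates]
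{A short proof of the existence of groundstates\\ for nonlinear Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moroz and Van Schaftingen that the
Choquard equation
\[
 -\Delta u + u = \bigl(I_\alpha \ast F(u)\bigr) F'(u) \quad \text{in \(\R^N\)}
\]
has a groundstate when \(F\) satisfies conditions of Berestycki--Lions type.
A solution is obtained from a minimizing sequence by the mean value theorem.
The regularity behind the Poho\v zaev identity comes from an elementary
Hardy--Littlewood--Sobolev inequality on superlevel sets, which takes the place
of the nonlocal Brezis--Kato estimate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the nonlinear Choquard equation
\begin{equation}
\tag{$\mathcal{C}$}\label{problem}
 -\Delta u + u = \bigl(I_\alpha \ast F(u)\bigr) f(u) \quad \text{in \(\R^N\)}.
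\end{equation}
Here \(N \ge 3\), \(\alpha \in (0,N)\), the Riesz potential
\(I_\alpha(x) = A_\alpha \abs{x}^{\alpha - N}\) is normalized by a constant
\(A_\alpha > 0\) whose value plays no role, \(f \in C(\R;\R)\) and
\(F(s) = \int_0^s f\). The associated action is
\[
 \cI(u) = \frac12 \int_{\R^N} \bigl(\abs{\nabla u}^2 + \abs{u}^2\bigr) - \frac12 \cD(u),
 \qquad \text{where} \qquad
 \cD(u) = \int_{\R^N} \bigl(I_\alpha \ast F(u)\bigr) F(u).
\]

The study of \eqref{problem} goes back to the work of E.\thinspace H.\thinspace Lieb
\cite{Lieb} and P.-L.\thinspace Lions \cite{Lions1980} on the case \(N = 3\),
\(\alpha = 2\), \(F(s) = s^2/2\). General nonlinearities were treated by
V.\thinspace Moroz and J.\thinspace Van Schaftingen \cite{MVS}, under the following
counterparts of the conditions of H.\thinspace Berestycki and P.-L.\thinspace Lions
\cite{BerestyckiLions} for local equations:
\begin{gather}
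\tag{$f_1$}\label{f1}
 \abs{s f(s)} \le C \bigl(\abs{s}^{\frac{N+\alpha}{N}} + \abs{s}^{\frac{N+\alpha}{N-2}}\bigr)
 \quad \text{for some \(C > 0\) and all \(s \in \R\)},\\
\tag{$f_2$}\label{f2}
 \lim_{s \to 0} \frac{F(s)}{\abs{s}^{\frac{N+\alpha}{N}}}
 = \lim_{\abs{s} \to \infty} \frac{F(s)}{\abs{s}^{\frac{N+\alpha}{N-2}}} = 0,\\
\tag{$f_3$}\label{f3}
 F(s_0) \ne 0 \quad \text{for some \(s_0 \in \R\)}.
\end{gather}
By a \emph{solution} we always mean a weak solution in \(H^1(\R^N)\). A
\emph{groundstate} is a nonzero solution whose action is equal to
\[
 c = \inf \bigl\{ \cI(v) \st v \in H^1(\R^N) \setminus \{0\} \text{ solves \eqref{problem}} \bigr\}.
\]
Our purpose is to give a simpler proof of the main result of \cite{MVS}.

\begin{theorem}[Moroz and Van Schaftingen]
\label{theoremMain}
Let \(N \ge 3\), \(\alpha \in (0,N)\), and let \(f \in C(\R;\R)\) satisfy \eqref{f1},
\eqref{f2} and \eqref{f3}. Then \eqref{problem} has a groundstate.
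\end{theorem}

The sign and symmetry of groundstates, which are studied in \cite{MVS} under
further assumptions on \(f\), are not discussed here.

The original proof has two parts. In the first, a minimax principle applied to a
functional with an additional scaling variable yields a bounded Palais--Smale
sequence, and from it a nonzero solution. In the second, \emph{every} solution is
shown to satisfy the Poho\v zaev identity \(\cP(u) = 0\), where
\[
 \cP(u) = \frac{N-2}{2} \int_{\R^N} \abs{\nabla u}^2 + \frac{N}{2} \int_{\R^N} \abs{u}^2
 - \frac{N+\alpha}{2} \cD(u);
\]
this is what allows the actions of different solutions to be compared. The second
part is the more technical one, because \eqref{f1} allows \(f\) to have critical
growth. It rests on a nonlocal version of the Brezis--Kato estimate
\cite{BrezisKato}, whose proof involves a family of weighted bilinear inequalities,
approximate problems solved by the Lax--Milgram theorem and an iteration on
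exponents, and it ends with an \(L^p\) bootstrap.

The closest later work that we know is that of X.\thinspace Tang and S.\thinspace Chen
\cite{TangChen}, who replace the first part by the minimization problem
\begin{equation}
\label{defm}
 m = \inf_{\cM} \cI, \qquad \text{where} \qquad
 \cM = \bigl\{ v \in H^1(\R^N) \setminus \{0\} \st \cP(v) = 0 \bigr\}.
\end{equation}
They prove by concentration-compactness that \(m\) is attained, then that a
minimizer is a critical point, and they quote the Poho\v zaev identity from
\cite{MVS}. The Brezis--Kato scheme is still in use for related equations
\cite{LiMa, JinLiuSun}, sometimes followed by a De Giorgi iteration
\cite{Ambrosio}; see \cite{Le} for another route, by hole-filling and Moser
iteration.

We shorten both parts. In section~\ref{sectionSolution} we start from
\eqref{defm}, but we do not try to prove directly that \(m\) is attained. We compare
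a minimizing sequence \((u_n)\) with \((u_n + \varphi/n)\), for a fixed test function
\(\varphi\), and the mean value theorem shows that its weak limit solves
\eqref{problem}. No minimax principle, Palais--Smale sequence, Lagrange multiplier or
splitting lemma is needed. The idea of deriving an equation for the weak limit by
perturbing the minimizing sequence, and of invoking the Poho\v zaev identity only
afterwards, comes from the work of H.\thinspace Brezis and
E.\thinspace H.\thinspace Lieb on local systems \cite{BrezisLieb}.

The main simplification is in section~\ref{sectionPohozaev}. It relies on the
inequality
\[
 \int_{\{g > t\}} (I_\alpha \ast g)\, g \le C \norm{g}_r^{2-r} \int_{\{g > t\}} g^r,
 \qquad g \ge 0, \quad r = \frac{2N}{N+\alpha},
\]
which takes a few lines to prove and which we have not found in the literature. It
says that, on a superlevel set, the nonlocal term is no worse than a local critical
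power. Testing the equation with the truncations of De Giorgi and Stampacchia
\cite{Stampacchia} then gives \(u \in H^2(\R^N)\), with no auxiliary problem and no
\(L^p\) elliptic theory, and the Poho\v zaev identity follows by a classical variation
of the domain. The two parts are put together in section~\ref{sectionMinimality}.

No result of \cite{MVS} or \cite{TangChen} is used. Besides elementary facts on
Lebesgue and Sobolev spaces, including the Sobolev inequality and Rellich's theorem,
we only need the Hardy--Littlewood--Sobolev inequality
\cite[theorem~4.3]{LiebLoss} in the form
\begin{equation}
\label{HLS}
 \norm{I_\alpha \ast g}_{r'} \le C \norm{g}_r \quad \text{for every \(g \in L^r(\R^N)\)},
 \qquad r = \frac{2N}{N+\alpha}, \quad r' = \frac{2N}{N-\alpha}.
\end{equation}
The exponents \(r\), \(r'\) and \(2^* = \frac{2N}{N-2}\) are fixed throughout. The norms
of \(L^q(\R^N)\) and \(H^1(\R^N)\) are written \(\norm{\cdot}_q\) and \(\norm{\cdot}\).

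\section{Construction of a solution by minimization}
\label{sectionSolution}

\subsection{The action and its dilations}

Put \(\Theta(s) = \abs{s}^{\frac{N+\alpha}{N}} + \abs{s}^{\frac{N+\alpha}{N-2}}\).
Under \eqref{f1} we have, for all \(s \in \R\),
\begin{equation}
\label{growth}
 \abs{F(s)} + \abs{s f(s)} \le C \Theta(s), \qquad
 \Theta(s)^r \le C \bigl(\abs{s}^2 + \abs{s}^{2^*}\bigr), \qquad
 \abs{f(s)} \le C \bigl(\abs{s}^{\frac{\alpha}{N}} + \abs{s}^{\frac{\alpha+2}{N-2}}\bigr).
\end{equation}
Thus \(f\) is the sum of two continuous functions whose superposition operators are
bounded and continuous from \(L^2\) to \(L^{2N/\alpha}\) and from \(L^{2^*}\) to
\(L^{2N/(\alpha+2)}\) respectively. By the H\"older and Sobolev inequalities,
\(u \mapsto F(u)\) is therefore of class \(C^1\) from \(H^1(\R^N)\) to \(L^r(\R^N)\).
By \eqref{HLS}, \(\cD\) is of class \(C^1\) on \(H^1(\R^N)\), and its derivative
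\[
 \cD'(u)[\varphi] = 2 \int_{\R^N} \bigl(I_\alpha \ast F(u)\bigr) f(u) \varphi
\]
is bounded on bounded sets. The solutions of \eqref{problem} are the critical points
of \(\cI\).

As in \cite{JeanjeanTanaka, MVS, TangChen}, we follow the action along dilations.
For \(\tau > 0\) let
\[
 \cI_\tau(v) = \cI\bigl(v(\cdot/\tau)\bigr)
 = \frac{\tau^{N-2}}{2} \int_{\R^N} \abs{\nabla v}^2
 + \frac{\tau^N}{2} \int_{\R^N} \abs{v}^2 - \frac{\tau^{N+\alpha}}{2} \cD(v).
\]

\begin{lemma}[Projection on \(\cM\)]
\label{lemmaProjection}
Assume \eqref{f1}. If \(v \in H^1(\R^N)\) and \(\cD(v) > 0\), then there is exactly one
\(\tau = \tau(v) > 0\) such that \(v(\cdot/\tau) \in \cM\). It maximizes
\(\tau \mapsto \cI_\tau(v)\), and
\[
 \abs{\tau(v)^\alpha - 1} \le \frac{2 \abs{\cP(v)}}{(N+\alpha) \cD(v)}.
\]
\end{lemma}

\begin{proof}
We have
\[
 \cP\bigl(v(\cdot/\tau)\bigr) = \tau \frac{\mathrm{d}}{\mathrm{d}\tau} \cI_\tau(v)
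 = \frac{\tau^N}{2} \Bigl( \frac{N-2}{\tau^2} \int_{\R^N} \abs{\nabla v}^2
 + N \int_{\R^N} \abs{v}^2 - (N+\alpha) \tau^\alpha \cD(v) \Bigr).
\]
The bracket decreases strictly from \(+\infty\) to \(-\infty\), which gives the first
two assertions. At its zero,
\[
 (N+\alpha)(\tau^\alpha - 1) \cD(v) + (N-2)(1 - \tau^{-2}) \int_{\R^N} \abs{\nabla v}^2 = 2 \cP(v),
\]
and both terms on the left have the sign of \(\tau - 1\).
\end{proof}

On \(\cM\) the action is the square of an equivalent Hilbert norm of \(H^1(\R^N)\):
\begin{equation}
\label{actionOnM}
 \cI(v) = \cI(v) - \frac{\cP(v)}{N+\alpha}
 = \frac{\alpha+2}{2(N+\alpha)} \int_{\R^N} \abs{\nabla v}^2
 + \frac{\alpha}{2(N+\alpha)} \int_{\R^N} \abs{v}^2
 \qquad \text{for \(v \in \cM\)}.
\end{equation}

\subsection{Weak limits of minimizing sequences}

\begin{proposition}[Existence of a nonzero solution]
\label{propositionSolution}
Assume \eqref{f1}, \eqref{f2} and \eqref{f3}. Then there is a sequence \((u_n)\) in
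\(\cM\) such that \(\cI(u_n) \to m\) and which converges weakly in \(H^1(\R^N)\) to a
nonzero solution of \eqref{problem}.
\end{proposition}

\begin{proof}
The two claims below and the final passage to the limit are standard, and have
counterparts in \cite[\S 2]{MVS}.

\begin{claim}
\label{claimM}
The set \(\cM\) is not empty, and \(\inf_{\cM} \cD > 0\).
\end{claim}

\begin{proofclaim}
Take \(\eta_j \in C^\infty_c(B_2)\) with \(0 \le \eta_j \le 1\) and
\(\eta_j \to \chi_{B_1}\) almost everywhere. Then
\(F(s_0 \eta_j) \to F(s_0) \chi_{B_1}\) in \(L^r(\R^N)\), so \eqref{HLS} and \eqref{f3}
give \(\cD(s_0 \eta_j) > 0\) for large \(j\). By lemma~\ref{lemmaProjection},
\(\cM \ne \emptyset\). If \(v \in \cM\), then by \eqref{HLS} and \eqref{growth},
\[
 0 < \norm{v}^2 \le (N+\alpha) \cD(v) \le C \norm{F(v)}_r^2
 \le C \bigl(\norm{v}^2 + \norm{v}^{2^*}\bigr)^{1 + \frac{\alpha}{N}}.
\]
Hence \(\norm{v}\), and with it \(\cD(v)\), is bounded away from \(0\).
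\end{proofclaim}

By \eqref{actionOnM}, \(m \ge 0\). Choose \(u_n \in \cM\) with
\begin{equation}
\label{rate}
 \cI(u_n) \le m + \frac{1}{n^2}.
\end{equation}
This property survives translations and passage to subsequences. By
\eqref{actionOnM} again, \((u_n)\) is bounded in \(H^1(\R^N)\).

\begin{claim}
After translations and along a subsequence, \((u_n)\) converges weakly in
\(H^1(\R^N)\) and almost everywhere to some \(u \ne 0\).
\end{claim}

\begin{proofclaim}
We use the argument of P.-L.\thinspace Lions \cite[lemma~I.1]{Lions1984}. Tile \(\R^N\)
by unit cubes \(Q\) and let \(\delta_n = \sup_Q \int_Q \abs{u_n}^2\). The H\"older and
Sobolev inequalities on each cube give
\[
 \int_{\R^N} \abs{u_n}^{2 + \frac4N}
 \le \sum_Q \norm{u_n}_{L^2(Q)}^{4/N} \norm{u_n}_{L^{2^*}(Q)}^2
 \le C \delta_n^{2/N} \norm{u_n}^2.
\]
By \eqref{f2}, for each \(\epsilon > 0\) we have
\(\abs{F(s)}^r \le \epsilon (\abs{s}^2 + \abs{s}^{2^*}) + C_\epsilon \abs{s}^{2 + \frac4N}\),
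and therefore
\[
 \norm{F(u_n)}_r^r \le C \epsilon + C C_\epsilon \delta_n^{2/N}.
\]
The left-hand side is bounded away from \(0\) by claim~\ref{claimM} and \eqref{HLS}.
Fixing \(\epsilon\) small, we get \(\inf_n \delta_n > 0\). We translate \(u_n\) so that
\(\int_{(0,1)^N} \abs{u_n}^2 \ge \delta_n/2\) and apply Rellich's theorem.
\end{proofclaim}

\noindent\textbf{Conclusion.}
Fix \(\varphi \in C^\infty_c(\R^N)\) and let \(v_n = u_n + \varphi/n\). As \(\cD\) and
\(\cP\) are Lipschitz on bounded sets, \(\liminf_n \cD(v_n) > 0\) and \(\cP(v_n) \to 0\).
By lemma~\ref{lemmaProjection}, \(\tau_n = \tau(v_n)\) is defined for large \(n\), and
\(\tau_n \to 1\). Since \(v_n(\cdot/\tau_n) \in \cM\) and \(\tau(u_n) = 1\),
\[
 \cI_{\tau_n}(v_n) \ge m
 \qquad \text{and} \qquad
 \cI_{\tau_n}(u_n) \le \cI(u_n) \le m + \frac{1}{n^2}.
\]
By the mean value theorem, there is a point \(w_n\) on the segment \([u_n, v_n]\) such
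that
\begin{equation}
\label{meanValue}
\begin{split}
 -\frac1n &\le n \bigl(\cI_{\tau_n}(v_n) - \cI_{\tau_n}(u_n)\bigr)\\
 &= \tau_n^{N-2} \int_{\R^N} \nabla w_n \cdot \nabla \varphi
 + \tau_n^N \int_{\R^N} w_n \varphi
 - \tau_n^{N+\alpha} \int_{\R^N} \bigl(I_\alpha \ast F(w_n)\bigr) f(w_n) \varphi.
\end{split}
\end{equation}

Now \(w_n \to u\) weakly in \(H^1(\R^N)\) and almost everywhere. The sequence
\((F(w_n))\) is bounded in \(L^r(\R^N)\), so it converges weakly there to \(F(u)\), and
\(I_\alpha \ast F(w_n) \weakto I_\alpha \ast F(u)\) in \(L^{r'}(\R^N)\) by \eqref{HLS}.
The functions \(f(w_n) \varphi\) are supported in a fixed ball and are bounded in
\(L^{2N/(\alpha+2)}(\R^N)\) by \eqref{growth}. Since \(\frac{2N}{\alpha+2} > r\), they
converge strongly to \(f(u) \varphi\) in \(L^r(\R^N)\) by Vitali's theorem. Letting
\(n \to \infty\) in \eqref{meanValue}, we obtain \(\cI'(u)[\varphi] \ge 0\). The same
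holds for \(-\varphi\), and hence \(\cI'(u) = 0\).
\end{proof}

\section{Regularity and Poho\v zaev identity for weak solutions}
\label{sectionPohozaev}

In this section only \eqref{f1} is assumed. The following regularity is all that the
Poho\v zaev identity requires.

\begin{proposition}[Regularity of solutions]
\label{propositionRegularity}
Assume \eqref{f1}. Every solution \(u\) of \eqref{problem} belongs to \(H^2(\R^N)\), and
to \(L^q(\R^N)\) for all \(q \in [2,\infty)\).
\end{proposition}

\subsection{A Hardy--Littlewood--Sobolev inequality on superlevel sets}

The next lemma combines two familiar devices: the two values of \(g\) in a symmetric
double integral can be ordered, and the Riesz kernel can be split at a radius that
depends on the point, as in the work of L.\thinspace I.\thinspace Hedberg
\cite{Hedberg}.

\begin{lemma}[Localization to superlevel sets]
\label{lemmaLevel}
There is a constant \(C = C(N,\alpha)\) such that, for every nonnegative
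\(g \in L^r(\R^N)\) and every \(t \ge 0\),
\[
 \int_{\{g > t\}} (I_\alpha \ast g)\, g \le C \norm{g}_r^{2-r} \int_{\{g > t\}} g^r.
\]
\end{lemma}

\begin{proof}
We may assume that \(g \ne 0\). Let \(x \in \R^N\) and \(\lambda, \rho > 0\). Using
\(g \le \lambda\) inside \(B_\rho(x)\), and H\"older's inequality with
\((N-\alpha) r' = 2N\) outside, we get
\[
 \int_{\{g \le \lambda\}} I_\alpha(x-y) g(y) \dif y
 \le C \bigl(\lambda \rho^\alpha + \norm{g}_r \, \rho^{-\frac{N-\alpha}{2}}\bigr).
\]
For \(\rho^{\frac{N+\alpha}{2}} = \norm{g}_r / \lambda\), both terms in the bracket are
equal to \(\norm{g}_r^{2-r} \lambda^{r-1}\).

Let \(S = \{(x,y) \st g(x) > t \text{ and } g(y) \le g(x)\}\). If \(g(x) > t\), then for
every \(y\) one of the pairs \((x,y)\) and \((y,x)\) lies in \(S\). By symmetry of the
integrand, and by the previous bound with \(\lambda = g(x)\),
\[
 \int_{\{g > t\}} (I_\alpha \ast g)\, g
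 \le 2 \iint_S g(x) I_\alpha(x-y) g(y) \dif y \dif x
 \le C \norm{g}_r^{2-r} \int_{\{g > t\}} g(x)^{r} \dif x. \qedhere
\]
\end{proof}

\subsection{Decay of the tails of a solution}

\begin{proof}[Proof of proposition~\ref{propositionRegularity}]
Let \(g = \Theta(u)\), which lies in \(L^r(\R^N)\) by \eqref{growth}. For \(k \ge 1\) set
\[
 \mu(k) = \int_{\{\abs{u} > k\}} \abs{u}^{2^*}
 \qquad \text{and} \qquad
 v = \sgn(u) \, (\abs{u} - k)_+ \in H^1(\R^N).
\]
We have \(\nabla u \cdot \nabla v = \abs{\nabla v}^2\), \(uv \ge 0\) and
\(\abs{v} \le \abs{u} \chi_{\{\abs{u} > k\}}\). Moreover, \(\{\abs{u} > k\}\) is the
superlevel set \(\{g > \Theta(k)\}\), and \(g^r \le C \abs{u}^{2^*}\) on it. Testing
\eqref{problem} with \(v\), and using \eqref{growth} and lemma~\ref{lemmaLevel}, we find
\[
 \int_{\R^N} \abs{\nabla v}^2
 \le \int_{\R^N} \bigl(I_\alpha \ast F(u)\bigr) f(u) v
 \le C \int_{\{\abs{u} > k\}} (I_\alpha \ast g)\, g \le C \mu(k),
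\]
where \(C\) depends on \(u\) but not on \(k\). As \(\abs{u} \le 2 \abs{v}\) on
\(\{\abs{u} > 2k\}\), the Sobolev inequality gives
\[
 \mu(2k) \le C \mu(k)^{1 + \frac{2}{N-2}}.
\]
Let \(q \ge 2\). Since \(\mu(k) \to 0\) as \(k \to \infty\), we have
\(\mu(2^{j+1}) \le 2^{-q-1} \mu(2^j)\) for all large \(j\). Therefore
\[
 \int_{\R^N} \abs{u}^q
 \le \int_{\R^N} \abs{u}^2 + \sum_{j=0}^\infty 2^{(j+1) q} \mu(2^j) < \infty.
\]

The last bound in \eqref{growth} now shows that \(f(u) \in L^{2N/\alpha}(\R^N)\), while
\(I_\alpha \ast F(u) \in L^{2N/(N-\alpha)}(\R^N)\) by \eqref{HLS}. Their product
\(-\Delta u + u\) lies in \(L^2(\R^N)\), so \(u \in H^2(\R^N)\) by Plancherel's theorem.
\end{proof}

\subsection{Variations of the domain}

\begin{proposition}[Poho\v zaev identity]
\label{propositionPohozaev}
Assume \eqref{f1}. Every solution \(u\) of \eqref{problem} satisfies \(\cP(u) = 0\).
\end{proposition}

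\begin{proof}
Let \(X \in C^\infty_c(\R^N;\R^N)\). For small \(\abs{t}\), the map
\(\Phi_t(x) = x + t X(x)\) is a diffeomorphism of \(\R^N\). With
\(J_t = \det D\Phi_t\) we have, uniformly in \(x\) and in \(y \ne x\),
\begin{gather*}
 J_t = 1 + t \dive X + O(t^2), \qquad
 (D\Phi_t)^{-1} = \mathrm{Id} - t \, DX + O(t^2),\\
 \frac{I_\alpha(\Phi_t(x) - \Phi_t(y))}{I_\alpha(x-y)}
 = 1 - t (N-\alpha) K(x,y) + O(t^2),
 \qquad
 K(x,y) = \frac{(x-y) \cdot (X(x) - X(y))}{\abs{x-y}^2},
\end{gather*}
because \(\abs{X(x) - X(y)} \le \norm{DX}_\infty \abs{x-y}\).

Let \(u^t = u \circ \Phi_t^{-1}\), so that
\(\nabla u^t = ((D\Phi_t)^{-\mathsf{T}} \nabla u) \circ \Phi_t^{-1}\). For
\(w \in H^1(\R^N)\), integration of
\(\partial_s (w \circ \Phi_s) = X \cdot (\nabla w) \circ \Phi_s\) gives
\[
 \norm{w \circ \Phi_t^{-1} - w}_2 \le C \norm{w - w \circ \Phi_t}_2
 \le C \abs{t} \norm{\nabla w}_2.
\]
By proposition~\ref{propositionRegularity}, this applies to \(u\) and to its partial
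derivatives, and thus \(\norm{u^t - u} = O(t)\). Since \(\cI'(u) = 0\), it follows that
\(\cI(u^t) = \cI(u) + o(t)\).

On the other hand, by a change of variables,
\begin{multline*}
 2 \cI(u^t) = \int_{\R^N} \bigl(\abs{(D\Phi_t)^{-\mathsf{T}} \nabla u}^2 + \abs{u}^2\bigr) J_t\\
 - \int_{\R^N} \int_{\R^N} I_\alpha\bigl(\Phi_t(x) - \Phi_t(y)\bigr)
 F(u(x)) F(u(y)) J_t(x) J_t(y) \dif x \dif y.
\end{multline*}
The function \(I_\alpha(x-y) F(u(x)) F(u(y))\) is integrable by \eqref{HLS}, so the
uniform expansions above may be inserted. The coefficient of \(t\) must vanish, that is,
\begin{multline*}
 \int_{\R^N} \Bigl( \bigl(\abs{\nabla u}^2 + \abs{u}^2\bigr) \dive X
 - 2 \nabla u \cdot DX \, \nabla u \Bigr)\\
 = \int_{\R^N} \int_{\R^N} I_\alpha(x-y) F(u(x)) F(u(y))
 \bigl(\dive X(x) + \dive X(y) - (N-\alpha) K(x,y)\bigr) \dif x \dif y.
\end{multline*}
Take \(X(x) = \eta(x/R)\, x\), where \(\eta \in C^\infty_c(\R^N)\) and \(\eta = 1\) on
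\(B_1\). Then \(DX\) and \(K\) are bounded independently of \(R\), with
\(DX = \mathrm{Id}\) on \(B_R\) and \(K = 1\) on \(B_R \times B_R\). As \(R \to \infty\),
dominated convergence yields
\[
 (N-2) \int_{\R^N} \abs{\nabla u}^2 + N \int_{\R^N} \abs{u}^2 = (N+\alpha) \cD(u). \qedhere
\]
\end{proof}

\section{Minimality of the solution}
\label{sectionMinimality}

\begin{proof}[Proof of theorem~\ref{theoremMain}]
By proposition~\ref{propositionPohozaev}, every nonzero solution lies in \(\cM\), so
\(m \le c\). Let \(u_n \weakto u\) be given by proposition~\ref{propositionSolution}.
Since \(u\) is a nonzero solution, \(c \le \cI(u)\) and \(u \in \cM\). Formula
\eqref{actionOnM} thus applies to \(u\) as well as to each \(u_n\), and its right-hand
side is weakly lower semicontinuous. Hence
\[
 m \le c \le \cI(u) \le \liminf_{n \to \infty} \cI(u_n) = m,
\]
and \(u\) is a groundstate.
\end{proof}

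\begin{remark}[Compactness]
In the last proof, the Hilbert norm defined by \eqref{actionOnM} converges along
\((u_n)\) to the norm of \(u\), so \(u_n \to u\) strongly in \(H^1(\R^N)\). Any minimizing
sequence for \eqref{defm} has a subsequence that satisfies \eqref{rate}, and is
therefore relatively compact up to translations. This recovers the identity \(c = m\)
of \cite{TangChen} and the compactness, up to translations, of the set of groundstates
proved in \cite{MVS}.
\end{remark}

\end{document}
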